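# Beyond additivity: the one-step axioms that are canonical for all positive terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The additivity of any positive term is canonical, by theorems of Venema and of Conradie, Palmigiano, Sourabh and Zhao. We show that additivity is the first level of an infinite hierarchy of axioms with this property, over all distributive lattice expansions. In the Boolean case we determine exactly which one-step axioms have the property, and prove that it is decidable. The second level already contains a single modal formula whose logic is canonical but is not determined by any elementary class of frames. Finally, coordinatewise additivity of positive terms need not be canonical, which answers a question of Conradie et al.

## 1. Background and results

### Previous results

An axiom is *canonical* if it is preserved in passing from an algebra $A$ to its canonical extension $A^\delta$. Generalizing an example of Fine [5], Jónsson [11] proved that
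$$t(p\vee q)\le t(p)\vee t(q)$$
is canonical for every stable term $t$. Venema [15] proved this for every positive modal formula $t$. He also gave a first-order *pseudo-correspondent*, so that the resulting logic is determined by an elementary class of frames.

Conradie, Palmigiano, Sourabh and Zhao [3, §4.2] extended the canonicity theorem to $\varepsilon$-positive terms over normal distributive lattice expansions, and derived relativized canonicity results. They asked whether it extends to coordinatewise additivity [3, §9]. To my knowledge, theirs is the strongest previous theorem of this kind. Dvorkin's recent work [4] concerns the different problem of which formulas are additive in particular logics.

Fine [5] proved that elementarily determined logics are canonical. Goldblatt, Hodkinson and Venema [8, 9] refuted the converse, even above K4; see [7] for a survey. Their examples are given by infinitely many axioms, and I know of no earlier finitely axiomatizable example.

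### Setting

A *DLE* is a bounded distributive lattice with operations that are isotone or antitone in each argument. In $A^\delta$, each operation is interpreted by its $\sigma$- or $\pi$-extension. This includes the normal DLEs of [3] and Boolean algebras with operators (BAOs).

Let $\varepsilon\in\{1,\partial\}^k$. A term $t(p_1,\dots,p_k)$ is *$\varepsilon$-positive* if $p_i$ occurs only positively when $\varepsilon_i=1$, and only negatively when $\varepsilon_i=\partial$. It defines a monotone map $t^A:A^\varepsilon\to A$, where $A^\varepsilon$ is the corresponding product of copies of $A$ and its order dual.

Let $F$ be a symbol for a monotone map. A *lattice one-step axiom* is an inequality between lattice combinations of expressions $F(u)$, where the $u$ are lattice terms. A *Boolean one-step axiom* also allows negation, inside and outside $F$ (compare [1]). We write $\alpha(t)$ for the result of replacing $F$ by $t$ in $\alpha$. As in [3], the arguments of $F$ are then computed in $A^\varepsilon$.

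Given $x_0,\dots,x_n$, put $x_{<i}=x_0\wedge\dots\wedge x_{i-1}$ and $x_{\ge i}=x_i\wedge\dots\wedge x_n$. For $n\ge1$ define
$$\bigwedge_{i=1}^nF(x_{<i}\vee x_{\ge i})\le\bigvee_{i=0}^nF(x_i),\tag{$J_n$}$$
$$\bigwedge_{i=1}^nF\big((y\wedge x_{<i})\vee(\neg y\wedge x_{\ge i})\big)\le\bigvee_{i=0}^nF(x_i).\tag{$B_n$}$$
Thus $J_1$ is additivity, and $J_2$ is
$$F(p\vee(q\wedge r))\wedge F((p\wedge q)\vee r)\le F(p)\vee F(q)\vee F(r).$$
By monotonicity, $J_n$ implies both $J_{n+1}$ and $B_n$, and $B_n$ implies $B_{n+1}$. The hierarchy $(J_n)$ is strict (§3).

### New results

**Theorem 1.** Let $A$ be a DLE, $t$ an $\varepsilon$-positive term, and $n\ge1$. Suppose that

* (a) $A\models J_n(t)$, or
* (b) the lattice of $A$ is Boolean and $A\models B_n(t)$.

Then $t^{A^\delta}=(t^A)^\sigma=(t^A)^\pi$. Moreover, $A\models\alpha(t)$ implies $A^\delta\models\alpha(t)$ for every lattice one-step axiom $\alpha$, and in case (b) for every Boolean one. In particular, $J_n(t)$ and $B_n(t)$ are canonical.

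The additivity theorem of [3] is the case $n=1$, $\alpha=J_1$ of (a). The first conclusion also says that, relative to $J_n(t)$ or $B_n(t)$, the term $t$ may be treated as a primitive operation in canonicity arguments.

In the Boolean case Theorem 1 is optimal. Call $\alpha$ *trivial* if every nonconstant monotone map from a Boolean algebra to $2$ satisfies it. Say that $\alpha$ *entails* $B_n$ if every monotone map from a Boolean algebra to $2$ that satisfies $\alpha$ satisfies $B_n$. In §5 we write down a positive formula $\tau(p)$ of the basic modal language.

**Theorem 2.** For a Boolean one-step axiom $\alpha$, the following are equivalent.

1. $\alpha(t)$ is canonical for every positive formula $t(p)$ in every BAO signature.
2. $\mathrm{K4}\oplus\alpha(\tau)$ is canonical.
3. $\alpha$ is trivial, or entails $B_n$ for some $n$.

It is decidable whether these conditions hold.

**Theorem 3.** For every $n\ge2$, the finitely axiomatized logics $\mathrm K\oplus J_n(\tau)$ and $\mathrm{K4}\oplus J_n(\tau)$ are canonical, but are not determined by any class of frames definable by a set of first-order sentences.

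So $J_2(\tau)$ has no first-order pseudo-correspondent, and Theorem 1 cannot be obtained by that method.

**Theorem 4.** There are a positive modal formula $\kappa(p,q)$ and a K4-algebra $A$ such that $\kappa$ preserves finite joins in each coordinate on $A$, but is not coordinatewise additive on $A^\delta$.

The proofs of Theorems 3 and 4 do not use §§4, 6 and 7.

## 2. Preliminaries

We use the standard description of canonical extensions (see [6]). Identify a bounded distributive lattice $L$ with the clopen upsets of its Priestley space $X$. Then $L^\delta$ consists of all upsets. For Boolean $L$, the order of $X$ is trivial. For monotone $g:L\to M$,
$$g^\sigma(U)=\bigcup_{C\subseteq U}\ \bigcap_{a\supseteq C}g(a),\qquad g^\pi(U)=\bigcap_{O\supseteq U}\ \bigcup_{a\subseteq O}g(a),$$
where $C$, $O$ and $a$ range over closed, open and clopen upsets. We have $g^\sigma\le g^\pi$, with equality on closed and on open upsets. The map $g$ is *smooth* if $g^\sigma=g^\pi$. Additive maps are known to be smooth [6].

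The following is a form of the standard Esakia lemma (compare [3, §4.2]).

**Lemma 5.** If $t$ is $\varepsilon$-positive, then $(t^A)^\sigma\le t^{A^\delta}\le(t^A)^\pi$.

*Proof.* For monotone $G:L^\delta\to M^\delta$, the condition $g^\sigma\le G\le g^\pi$ is equivalent to
$$G(C)=\bigcap_{a\supseteq C}g(a)\quad\text{and}\quad G(O)=\bigcup_{a\subseteq O}g(a)$$
for all closed $C$ and open $O$. It holds for projections and basic operations, and is preserved by tupling and order duality.

It is also preserved by composition. Suppose that it holds for $(G,g)$ and $(H,h)$. The set $G(C)$ is closed, and by compactness every clopen upset containing it contains some $g(a)$ with $a\supseteq C$. Hence $HG(C)=\bigcap_{a\supseteq C}hg(a)$. The open case is dual. Now use induction on $t$. ∎

For a point $w$ of the dual space of $M$, let $g_w(a)=1$ iff $w\in g(a)$. Both extensions, and the truth of one-step axioms, are computed separately at each $w$. By Lemma 5, it therefore suffices to prove the following for Theorem 1: a monotone $f:L\to2$ satisfying the relevant hypothesis is smooth, and $f^\sigma$ satisfies the relevant one-step axioms true of $f$.

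Call an upset $U$ *true* (or *$f$-true*) if $f^\sigma(U)=1$, and *false* otherwise. We use two immediate facts.

* A closed upset is false iff it lies in a false clopen upset.
* $f$ is smooth iff every false upset lies in a false open upset.

## 3. Proof of Theorem 1(a)

**Lemma 6.** Suppose that $f$ satisfies $J_n$, or that $L$ is Boolean and $f$ satisfies $B_n$. Every false upset $U$ lies in an open upset $V$ such that
$$C\cup{\uparrow}Y\ \text{ is false for all closed upsets }C\subseteq U\text{ and all finite }Y\subseteq V.\tag{1}$$

*Proof.* Condition (1) holds for $V=U$ and is preserved by unions of chains. Choose a maximal set $V\supseteq U$ satisfying it. Since ${\uparrow}V$ also satisfies it, $V$ is an upset.

Let $\mathcal P$ be the family of sets $C\cup{\uparrow}Y$ in (1). Its members are false closed subsets of $V$, and it is closed under finite unions. By maximality, for each $z\notin V$ there is $P\in\mathcal P$ with $P\cup{\uparrow}z$ true.

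Suppose that some $x\in V$ lies in no clopen upset contained in $V$. Put $P_0={\uparrow}x$ and choose a false clopen upset $b_0\supseteq P_0$. For $i=1,\dots,n$, choose successively

* a point $z_i\in b_{<i}\setminus V$, which is possible because $x\in b_{<i}$;
* a set $P_i\in\mathcal P$ with $P_i\supseteq P_{i-1}$ and $P_i\cup{\uparrow}z_i$ true;
* a false clopen upset $b_i\supseteq P_i$.

Then ${\uparrow}z_i\subseteq b_{<i}$ and $P_i\subseteq b_{\ge i}$, so $b_0,\dots,b_n$ violate $J_n$. In the Boolean case, take a clopen $y$ that contains $z_1,\dots,z_n$ and misses $P_n$. Then $y,b_0,\dots,b_n$ violate $B_n$. Hence $V$ is open. ∎

**Lemma 7.** If $f$ satisfies $J_n$, every true upset contains a true set ${\uparrow}Y$ with $|Y|\le n$.

*Proof.* By compactness, a chain of true closed upsets has true intersection. So the given upset contains a minimal true closed upset $C$. As $C$ is closed, it is generated by its minimal points.

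Suppose that $z_0,\dots,z_n$ are distinct minimal points of $C$. Then $C\cap{\downarrow}z_i=\{z_i\}$, and ${\downarrow}z_i$ is a directed intersection of clopen downsets. By compactness there are clopen downsets $d_i\ni z_i$ such that the sets $C\cap d_i$ are pairwise disjoint.

By minimality of $C$, each $C\setminus d_i$ lies in a false clopen upset $b_i$. Every point of $C$ belongs to all but at most one $b_i$. Thus $C\subseteq b_{<i}\cup b_{\ge i}$ for $1\le i\le n$, contradicting $J_n$. ∎

Now let $f$ satisfy $J_n$. By Lemma 7, the open set $V$ of Lemma 6 is false. So $f$ is smooth.

To transfer one-step axioms, take finitely many lattice terms $u_j$ and upsets $U_1,\dots,U_m$. It suffices to find clopen upsets $a_1,\dots,a_m$ with
$$f(u_j(\bar a))=f^\sigma(u_j(\bar U))\quad\text{for all }j.\tag{2}$$

Let $Y$ be a finite set containing the points supplied by Lemma 7 for each true $u_j(\bar U)$. Put $C_i={\uparrow}(Y\cap U_i)$. Then $C_i\subseteq U_i$, and the two sets agree on $Y$. Hence $u_j(\bar C)$ and $u_j(\bar U)$ have the same truth value.

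Each $u_j(\bar C)$ is the directed intersection of the sets $u_j(\bar a)$, over clopen upsets $a_i\supseteq C_i$. By compactness, one such tuple makes $u_j(\bar a)$ false whenever $u_j(\bar C)$ is false. This tuple satisfies (2), which proves Theorem 1(a). ∎

**Strictness.** The conjunction $2^k\to2$ satisfies $J_n$ iff $k\le n$. Necessity follows from Lemma 7. Conversely, let $k\le n$ and let $x_0,\dots,x_n$ be false. Some $x_i,x_j$ with $i<j$ vanish in a common coordinate, and then $x_{<j}\vee x_{\ge j}$ is false.

## 4. Proof of Theorem 1(b)

From now on all lattices are Boolean. The *dual* of $f$ is $f^*(a)=1-f(\neg a)$. Directly from the definitions, $f^\pi(U)=1$ iff $X\setminus U$ is $f^*$-false.

A *path of length $k$* is a sequence $a_0,\dots,a_k$ of clopen sets along which each point changes membership at most once. It is *alternating* if $f(a_i)\ne f(a_{i+1})$ for all $i<k$. This varies the usual alternation number of a Boolean function (see [13]), which uses increasing paths only.

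**Lemma 8.** $B_n$ fails for $f$ iff there is an alternating path of length $2n$ that starts with a false set.

*Proof.* Given a violation $y,x_0,\dots,x_n$, put
$$a_{2i}=(y\wedge x_{<i+1})\vee(\neg y\wedge x_{\ge i}),\qquad a_{2i-1}=(y\wedge x_{<i})\vee(\neg y\wedge x_{\ge i}).$$
This sequence decreases on $y$ and increases off $y$. Its odd terms are true, and $a_{2i}\le x_i$ is false.

Conversely, given such a path, put $y=a_0$ and $x_i=a_{2i}$. The $i$th argument on the left of $B_n$ then contains $a_{2i-1}$. ∎

Complementing paths shows that if $f$ satisfies $B_n$, then $f^*$ satisfies $B_{n+1}$.

For finite $E$, call a monotone $g:2^E\to2$ *$k$-large* if all sets with fewer than $k$ points are false for both $g$ and $g^*$.

**Lemma 9.** A $2^j$-large function has alternating paths of length $j+1$ starting with either truth value.

*Proof.* For $j=0$, use $\emptyset,E$ and its reverse. For the induction step, let $g$ be $2k$-large, where $k=2^j$. By duality it suffices to find a path starting with a false set.

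Call $D\subseteq E$ a *blocker* if $E\setminus D$ is false, that is, if $g^*(D)=1$. Delete points of $E$ one at a time, restricting $g$ to the subsets of what remains. True sets still have at least $2k$ points. The least size of a blocker starts at $2k$ or more, drops by at most one at each step, and ends at $0$. So we may assume that it is exactly $2k$.

Split a least blocker as $D=D_0\sqcup D_1$ with $|D_0|=|D_1|=k$. For $a\subseteq E\setminus D$, put $h(a)=g(a\cup D_1)$. If $a$ is $h$-true, then $a\cup D_1$ is $g$-true. If $a$ is a blocker for $h$, then $a\cup D_0$ is a blocker for $g$. In both cases $|a|\ge k$, so $h$ is $k$-large.

By induction there is an $h$-alternating path $a_0,\dots,a_{j+1}$ with $h(a_0)=1$. Since $a_0$ misses $D$, we have $g(a_0)=0$. So
$$a_0,\ a_0\cup D_1,\ \dots,\ a_{j+1}\cup D_1$$
is the required path. ∎

**Proposition 10.** If $f$ satisfies $B_n$, then $f$ is smooth.

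*Proof.* Otherwise there is an $f$-false set $U$ whose complement is $f^*$-false. Apply Lemma 6 to $(f,U)$ and to $(f^*,X\setminus U)$. Complementing the two open sets obtained, we get closed sets $D\subseteq X\setminus U$ and $C\subseteq U$ such that

* $C\cup Y$ is $f$-false for every finite $Y$ missing $D$;
* $D\cup Y$ is $f^*$-false for every finite $Y$ missing $C$.

*Claim.* For every clopen $c\supseteq C$ there is a clopen $c'$ with $C\subseteq c'\subseteq c$ such that $c'\cup Y$ is $f$-false for every finite $Y$ missing $c\cup D$.

Suppose not. Choose a false clopen $b_0\supseteq C$. For $i=1,\dots,n$, choose a finite $Y_i$ missing $c\cup D$ such that $(c\cap b_{<i})\cup Y_i$ is true. Then choose a false clopen $b_i\supseteq C\cup Y_1\cup\dots\cup Y_i$. Since $Y_i\subseteq b_{\ge i}\setminus c$, these sets violate $B_n$ with $y=c$. This proves the claim.

Let $k=2^{2n}$. Iterate the claim to get $X=c_0\supseteq c_1\supseteq\dots\supseteq c_{k+1}\supseteq C$, and put $c=c_{k+1}$. Suppose that $Y$ misses $D$ and $|Y|\le k$. Then $Y$ misses one of the $k+1$ disjoint sets $c_i\setminus c_{i+1}$. For that $i$,
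$$c\cup Y\subseteq c_{i+1}\cup(Y\setminus c_i),$$
so $c\cup Y$ is $f$-false.

Dually, there is a clopen $d\supseteq D$ such that $d\cup Y$ is $f^*$-false whenever $Y$ misses $C$ and $|Y|\le k$. Shrink $c$ and $d$ so that they are disjoint.

On $Z=X\setminus(c\cup d)$ define $g(a)=f(c\cup a)$. Then $g^*(a)=f^*(d\cup a)$. So every subset of $Z$ with at most $k$ points has a clopen neighbourhood $N\subseteq Z$ that is false for both $g$ and $g^*$. Finitely many of the powers $N^k$ cover $Z^k$. The corresponding sets $N$ generate a finite partition of $Z$, in which every union of at most $k$ cells is false for $g$ and $g^*$.

Thus $g$ induces a $k$-large function of the cells. Lemma 9 gives a $g$-alternating path of length $2n+1$ starting with a false set. Adding $c$ to each term contradicts $B_n$, by Lemma 8. ∎

It remains to obtain (2) for Boolean terms $u_j$. If $u_j(\bar U)$ is true, let $K_j$ be a true closed subset of it. If it is false, let $K_j$ be the complement of a false open superset, which exists by smoothness.

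Each $x\in X$ has a clopen neighbourhood $N_x$ that misses every $K_j$ not containing $x$. Take a finite clopen partition of $X$ in which each cell $P$ lies in some $N_{x_P}$. Put $a_i=\bigcup\{P:x_P\in U_i\}$.

If $P$ meets $K_j$, then $x_P\in K_j$. Hence $u_j(\bar a)$ contains $K_j$ in the true case and misses $K_j$ in the false case. This gives (2) and completes the proof of Theorem 1. ∎

## 5. The test formula

We represent monotone maps by two normal modalities, as in [12], using closed sets as neighbourhoods, as in [10].

Let $f,h$ be nonconstant monotone maps from the clopen sets of a Stone space $X$ to $2$. Let $\mathcal K_1,\mathcal K_2,\mathcal K_3$ consist of the closed sets that are true for $f$, $f^*$ and $h$, respectively. These are nonempty families of nonempty sets. Each is closed in the Vietoris space of $X$, since its complement is the union of the sets $\{K:K\subseteq a\}$ over the false clopens $a$.

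Form the topological sum
$$W(f,h)=\{r\}\sqcup\mathcal K_1\sqcup\mathcal K_2\sqcup\mathcal K_3\sqcup X\sqcup\{o\},$$
with the following accessibility relation.

* The root $r$ sees all other points.
* Each $K\in\mathcal K_i$ sees its elements. If $i=2$ it also sees itself, and if $i=3$ it also sees $o$.
* The point $o$ sees only itself, and points of $X$ see nothing.

This relation is transitive, successor sets are closed, and $\Diamond$ preserves clopen sets. So the frame is descriptive. Its clopen sets form a K4-algebra $A(f,h)$, whose canonical extension is the powerset algebra of $W(f,h)$.

Define the variable-free formulas
$$d=\Box\bot,\qquad \mu=\Diamond\top\wedge\Box\Diamond\top,\qquad c_1=\Diamond d\wedge\Box d,$$
$$c_2=\Diamond d\wedge\neg\Box d\wedge\neg\Diamond\mu,\qquad c_3=\Diamond d\wedge\Diamond\mu,\qquad\rho=\Diamond c_1.$$
The formulas $d,\mu,\rho$ define $X,\{o\},\{r\}$. Among the successors of $r$, the formula $c_i$ defines $\mathcal K_i$. Put
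$$s_i(p)=\Diamond(c_i\wedge\Box(d\to p))\quad(i=1,3),\qquad s_2(p)=\Box(c_2\to\Diamond(d\wedge p)),$$
$$\tau(p)=(\neg\rho\wedge p)\vee\big(\rho\wedge(s_1(p)\vee(s_2(p)\wedge s_3(p)))\big).$$
All these formulas can be written using only $\bot,\top,\wedge,\vee,\Diamond,\Box$.

Suppose that the value of $p$ intersects $X$ in $U$. At $r$, the formulas $s_1,s_2,s_3$ take the values $f^\sigma(U)$, $f^\pi(U)$, $h^\sigma(U)$. So $\tau$ takes the value
$$f^\sigma(U)\vee\big(f^\pi(U)\wedge h^\sigma(U)\big),\tag{3}$$
which equals $f(U)$ when $U$ is clopen.

**Lemma 11.** If $f$ satisfies a one-step axiom $\alpha$, then $A(f,h)\models\alpha(\tau)$.

*Proof.* One-step axioms are preserved by precomposition with Boolean homomorphisms. This gives $\alpha(\tau)$ at $r$. Restricting $f$ to $\{\emptyset,X\}$ shows that the identity of $2$ satisfies $\alpha$, and therefore so does every homomorphism to $2$. At a point $w\ne r$, the formula $\tau$ is the homomorphism given by evaluation at $w$. ∎

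We also need one example. Let $\lambda$ be the fair-coin measure on $2^\omega$. For $0<\theta<1$ and clopen $a$, put $f_\theta(a)=1$ iff $\lambda(a)\ge\theta$.

For finite nonempty $E$, Bernstein's construction partitions $2^\omega$ into sets $U_e$ ($e\in E$), each meeting every uncountable closed set. (Enumerate these closed sets in order type $2^{\aleph_0}$, choose $|E|$ fresh points from each, and distribute leftover points arbitrarily.) Write $U_Z=\bigcup_{e\in Z}U_e$. If $\emptyset\ne Z\ne E$, then closed subsets of $U_Z$ are countable, and open supersets have countable complement. By regularity of $\lambda$,
$$f_\theta^\sigma(U_Z)=0\quad\text{and}\quad f_\theta^\pi(U_Z)=1\qquad(\emptyset\ne Z\subsetneq E).\tag{4}$$

## 6. Theorem 2: the equivalence

The implication 1 ⇒ 2 holds because transitivity is canonical.

For 3 ⇒ 1, use Theorem 1(b) if $\alpha$ entails some $B_n$. If $\alpha$ is trivial, it can exclude only the two constant maps. So $\alpha(t)$ is equivalent to a subset of $\{t(\top)=\top,\ t(\bot)=\bot\}$, and variable-free equations are canonical.

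For 2 ⇒ 3, assume condition 2, and assume that $\alpha$ entails no $B_n$. We prove that $\alpha$ is trivial.

Let $\mathcal M$ be the class of monotone maps to $2$ that satisfy $\alpha$. It is closed under precomposition with Boolean homomorphisms, in particular under identification of variables. Say that $\alpha$ has at most $m\ge1$ variables, and put $N=2^m$. Below, $h$ ranges over the nonconstant monotone functions $2^E\to2$ with $E$ finite. The class $\mathcal M$ has two further properties.

**(L)** A map belongs to $\mathcal M$ if, for every partition into at most $N$ clopen cells, the induced function of the cells belongs to $\mathcal M$.

**(C)** If $f\in\mathcal M$ is nonconstant, then for every $h$ the map $(U,Z)\mapsto f^\sigma(U)\vee(f^\pi(U)\wedge h(Z))$ on $2^X\times2^E$ belongs to $\mathcal M$.

Property (L) holds because $m$ sets generate at most $N$ cells. For (C), regard $f$ and $h$ as maps on the clopen sets of $X\sqcup E$, each ignoring the other summand. Then apply Lemma 11, condition 2 and formula (3).

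**Step 1: $\mathcal M$ contains a non-smooth map.** Let $X=\{+,-\}\times\{1,2,\dots,\infty\}$ be the sum of two convergent sequences. For $i\ge0$ put
$$a_i=\{(+,k):k\le i\}\cup\{(-,k):k>i\}.$$

For each $n$, Lemma 8 gives $g\in\mathcal M$ and an alternating path $b_0,\dots,b_{2n}$ with $b_0$ false. Map the space of $g$ to $X$ as follows. A point that enters the path at step $k$ goes to $(+,k)$, and a point that leaves at step $k$ goes to $(-,k)$. Points in no $b_i$ go to $(+,\infty)$, and points in every $b_i$ go to $(-,\infty)$.

This map is continuous, and the preimage of $a_i$ is $b_i$ for $i\le2n$. So some member of $\mathcal M$ takes the value $i\bmod2$ at $a_i$ for all $i\le 2n$. Membership in $\mathcal M$ is a closed condition in the compact space $2^{\mathrm{Clop}(X)}$. Hence some $f\in\mathcal M$ has $f(a_i)=i\bmod2$ for all $i$.

Let $U=\{(+,k):k<\infty\}\cup\{(-,\infty)\}$. A closed subset of $U$ lies in $a_i$ for all large $i$. An open superset of $U$ contains $a_i$ for all large $i$. Therefore $f^\sigma(U)=0$ and $f^\pi(U)=1$.

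**Step 2: we may assume that $x\vee(y\wedge h(\bar z))\in\mathcal M$ for every $h$.** Apply (C) to this $f$, and restrict the first argument to unions of $X\setminus U$ and $U$. Represent these two cells by variables $x$ and $y$.

The resulting function is $0$ at $(x,y)=(0,0)$, is $1$ at $(1,1)$, and is $h$ at $(0,1)$. At $(1,0)$ it is $1$, $0$ or $h$, and which case occurs is independent of $h$. So $\mathcal M$ contains one of the three families
$$x\vee(y\wedge h),\qquad y\wedge(x\vee h),\qquad\operatorname{maj}(x,y,h).$$

The third family yields the first: replace $h$ by $z_0\vee h$ with $z_0$ fresh, and identify $z_0$ with $x$.

In the second case, replace $\mathcal M$ by $\{f^*:f\in\mathcal M\}$, which contains the first family. This class is defined by the axiom obtained from $\alpha$ by replacing each $F(u)$ with $\neg F(\neg u)$. That axiom is trivial iff $\alpha$ is. The rest of the proof uses only (L) and (C), and both are self-dual. For (C), this is because the displayed map is the majority of $f^\sigma$, $f^\pi$ and $h$.

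**Step 3: $x\vee h(\bar z)\in\mathcal M$ for every $h$.** Fix $\theta$ with $1-1/N<\theta<1$. On $\{*\}\sqcup2^\omega$, let $f(a)=1$ iff $*\in a$ or $f_\theta(a\cap2^\omega)=1$.

On a partition into at most $N$ cells, $f$ induces $z_i\vee g(\bar z)$. Here cell $i$ contains $*$, and $g$ is the nonconstant function induced by $f_\theta$. Some cell $j$ has measure at least $1/N$, so $g=z_j\wedge g$. By Step 2 and identification of variables, $z_i\vee g\in\mathcal M$. By (L), $f\in\mathcal M$.

Apply (C), and precompose with the homomorphism that sends $(x,Z)$ to $(U_Z,Z)$ if $x=0$, and to $(U_Z\cup\{*\},Z)$ if $x=1$. By (4), and since $h(\emptyset)=0$ and $h(E)=1$, the result is $x\vee h$.

**Step 4: every $h$ belongs to $\mathcal M$.** On a partition into at most $N$ cells, $f_{1/N}$ induces a nonconstant function $g$ with a true cell $j$. So $g=z_j\vee g$, which belongs to $\mathcal M$ by Step 3. By (L), $f_{1/N}\in\mathcal M$.

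Apply (C), and precompose with $Z\mapsto(U_Z,Z)$. By (4), the result is $h$. Now (L) shows that $\alpha$ is trivial. ∎

**Example.** The obvious weakening of additivity,
$$F(p\vee q\vee r)\le F(p\vee q)\vee F(p\vee r)\vee F(q\vee r),$$
is *not* canonical for all positive terms. Ternary conjunction violates it, so it is not trivial. The functions $\bigvee_{i\le n}(y_i\wedge z_i)$ satisfy it and violate $B_n$: start with all the $y_i$, add $z_1$, remove $y_1$, add $z_2$, and so on.

## 7. Theorem 2: decidability

Triviality is a finite check, by (L). For fixed $n$, so is entailment of $B_n$, since a counterexample restricts to a subalgebra with $n+2$ generators. It therefore suffices to give checkable witnesses for the statement that $\alpha$ entails no $B_n$. We can then run the two searches in parallel.

Call a regular language $R\subseteq\{0,1\}^*$ a *witness* if, for every $\ell\ge2$, its characteristic function on $\{0,1\}^\ell$

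* is monotone and satisfies $\alpha$;
* takes the value $k\bmod2$ on $S_k=\{j\le k:j\text{ odd}\}\cup\{k<j\le\ell:j\text{ even}\}$, for $2\le k\le\ell-2$.

The sets $S_k$ form a path, so a witness shows that $\alpha$ entails no $B_n$. Given an automaton for $R$, these conditions are expressible in the weak monadic second-order theory of one successor, which is decidable [2]. It remains to construct a witness when $\alpha$ entails no $B_n$.

**A function on words.** Let $\Sigma=2^2=\{0,u,v,1\}$, where $u=(1,0)$ and $v=(0,1)$. Take $f\in\mathcal M$ with an alternating path $a_0,\dots,a_{2L}$ starting with a false set. Let $P_i$ consist of the points entering at step $2i-1$ or $2i$, and $Q_i$ of the points leaving at those steps. Add the points in no $a_i$ to $P_L$, and those in every $a_i$ to $Q_L$. The map
$$w\mapsto\bigcup_{w_i\ge u}P_i\ \cup\bigcup_{w_i\ge v}Q_i$$
is a Boolean homomorphism on $\Sigma^L$. Composing it with $f$ gives $\varphi_L\in\mathcal M$.

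For $i,j,k\ge1$ with sum $L$, the image of $u^i1^jv^k$ contains $a_{2i+1}$, and the image of $u^i0^jv^k$ lies in $a_{2i}$. So these words have values $1$ and $0$.

Cutting $\{1,\dots,L\}$ into $k$ intervals, and writing one letter throughout each, turns $\varphi_L$ into a function $\Sigma^k\to2$. Fix $K$. For large $L$, Ramsey's theorem gives $K$ cut points such that, for each $k\le K$, this function is independent of which $k-1$ of them are used. Letting $K$ grow and applying König's lemma, we obtain $\varphi:\Sigma^+\to2$ such that

* its restriction to each $\Sigma^k$ belongs to $\mathcal M$;
* repeating a letter does not change its value;
* $\varphi(u1v)=1$ and $\varphi(u0v)=0$.

**The witness.** For $z\in\{0,1\}^\ell$ with $\ell\ge2$, define $w(z)\in\Sigma^{\ell-1}$. Its $j$th letter is $(z_j,z_{j+1})$ for odd $j$, and $(z_{j+1},z_j)$ for even $j$. This is a Boolean homomorphism, and $w(S_k)=u^{k-1}e\,v^{\ell-1-k}$ with $e=k\bmod2$. So $R=\{z:\varphi(w(z))=1\}$ is a witness, provided it is regular.

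In $w(z)$, the letters $u$ and $v$ are never adjacent. After deleting repetitions, such a word is $u$, $v$, or $aw'b$. Here each of $a,b$ is empty, $u$ or $v$, and $w'$ begins and ends in $\{0,1\}$. There are two cases.

*The word $w'$ contains both $0$ and $1$.* Take the word among $01,10,010,101$ with the same first and last letters. In the coordinatewise order, $w'$ lies between two words obtained from this one by repeating letters. So we may replace $w'$ by it without changing the value.

*The word $w'$ is $ec_1ec_2\cdots c_ke$, with $e\in\{0,1\}$ and $c_i\in\{u,v\}$.* A factor $ecece$ lies between $eccce$ and $eceee$, so it may be replaced by $ece$. We may thus assume that the $c_i$ alternate. Replacing $c_k$ by $e$ shows that, for fixed $a,b,e,c_1$, the value is a monotone or antitone function of $k$. It is therefore eventually constant.

So $\varphi(w(z))$ is determined by finitely many data that a finite automaton can compute while reading $z$. Hence $R$ is regular, and Theorem 2 is proved. ∎

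## 8. Proof of Theorem 3

Let $\Lambda$ be either logic. It is canonical by Theorem 1(a).

Suppose that an elementary class determines $\Lambda$. Every countable $\Lambda$-consistent set is then finitely satisfiable in that class. By the standard translation, compactness and Löwenheim–Skolem, it is satisfiable on a countable frame validating $\Lambda$. We give a consistent set for which this fails. The use of countability follows van Benthem's proof that the McKinsey axiom is not first-order [14].

**Finite models.** For $k\ge1$, let $T_k$ be the tree of binary words of length at most $k$. On $X_k=T_k\sqcup\{z_0,\dots,z_n\}$ define
$$f(a)=1\iff a\cap T_k\text{ is not a chain},\qquad h(a)=1\iff z_0,\dots,z_n\in a.$$

The map $f$ satisfies $J_2$. Indeed, extend three chains to branches $b_0,b_1,b_2$. The sets $b_0\cap b_1$ and $b_1\cap b_2$ are initial segments of $b_1$, so one contains the other. Hence $b_0\cup(b_1\cap b_2)=b_0$ or $(b_0\cap b_1)\cup b_2=b_2$.

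So $f$ satisfies $J_n$. By Lemma 11, the finite transitive frame $W_k=W(f,h)$ validates $\Lambda$.

Take variables $p_\nu$ for $\nu\in2^{<\omega}$, and $q_0,\dots,q_n$. Write $q=\bigvee_iq_i$. In $W_k$, interpret $p_\nu$ as the set of initial segments of $\nu$ lying in $T_k$, and $q_i$ as $\{z_i\}$.

Let $\Gamma$ be the set of formulas true at the root for all sufficiently large $k$. It is $\Lambda$-consistent. It contains $\rho$ and all the formulas
$$\neg s_1(p_\nu\vee q),\qquad s_2(p_{\nu0}\vee p_{\nu1}),\qquad s_3(q),\qquad\neg s_3(\neg q_i).\tag{5}$$
It also contains $\Box\Box\psi$ for each $\psi$ among
$$(p_\nu\wedge p_{\nu'})\leftrightarrow p_{\nu\sqcap\nu'},\qquad\neg(p_\nu\wedge q),\qquad\neg(q_i\wedge q_j)\quad(i\ne j),\tag{6}$$
where $\nu\sqcap\nu'$ is the longest common initial segment.

**Countable models.** Suppose that $\Gamma$ holds at a point $r$ of a countable model. We refute $J_n(\tau)$ on its frame. All evaluations of $s_i$ and $\tau$ below are at $r$. They depend only on the points reachable from $r$ in two steps. Let $P_\nu,Q_i,Q$ be the values of $p_\nu,q_i,q$, restricted to those points.

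For $\beta\in2^\omega$, let $U_\beta$ be the union of the $P_\nu$ over the initial segments $\nu$ of $\beta$. If $\beta\ne\gamma$ and $\nu=\beta\sqcap\gamma$, then by (6)
$$U_\beta\cap U_\gamma=P_\nu,\qquad U_\beta\cup U_\gamma\supseteq P_{\nu0}\cup P_{\nu1}.$$

If $s_1(U_\beta\cup Q)$ holds, then some $c_1$-successor of $r$ has all its $d$-successors in $U_\beta\cup Q$. One point cannot serve both $\beta$ and $\gamma$, since it would witness $s_1(P_\nu\cup Q)$, contrary to (5).

If $s_2(U_\beta)$ fails, then some $c_2$-successor of $r$ has no $d$-successor in $U_\beta$. Again one point cannot serve both $\beta$ and $\gamma$, since it would refute $s_2(P_{\nu0}\cup P_{\nu1})$.

The frame is countable, so there is $\beta$ for which $s_1(U_\beta\cup Q)$ fails and $s_2(U_\beta)$ holds. Put
$$x_i=U_\beta\cup(Q\setminus Q_i)\qquad(0\le i\le n).$$
Then $s_1(x_i)$ fails. Since $x_i$ misses $Q_i$, so does $s_3(x_i)$, by (5). Thus every $\tau(x_i)$ fails.

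The $Q_i$ are disjoint, so $x_{<i}\vee x_{\ge i}=U_\beta\cup Q$ for $1\le i\le n$. Both $s_2$ and $s_3$ hold of this set, and hence so does $\tau$. Therefore $J_n(\tau)$ fails at $r$. ∎

## 9. Proof of Theorem 4

Let $f=f_{2/3}$ on $2^\omega$, let $A=A(f,f)$, and put
$$\kappa(p,q)=\rho\wedge\big(\Diamond(p\wedge q)\vee(s_2(p)\wedge s_2(q))\big).$$
Two clopen sets of measure at least $2/3$ intersect. So on $A$ we have $\kappa(p,q)=\rho\wedge\Diamond(p\wedge q)$, which preserves finite joins in each coordinate.

Let $U,V$ be a Bernstein partition of $2^\omega$. By (4), both $s_2(U)$ and $s_2(V)$ hold at $r$. So $r\in\kappa(U,V)$ in $A^\delta$.

Split $U=U'\cup U''$ according to the first binary digit. Each part misses $V$ and lies in a clopen set of measure $1/2$. Hence $r\notin\kappa(U',V)\cup\kappa(U'',V)$, and $\kappa$ is not additive in its first coordinate on $A^\delta$. ∎

Since $\kappa$ can be written without negation, this is also a counterexample among the normal DLEs of [3], in the signature $\{\Diamond,\Box\}$.
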